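\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbf V}
\newcommand{\F}{\mathcal F}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\nwd}{\sf nwd}
\title{Malykhin's problem, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the answer to Malykhin's problem can depend on the algebraic structure of the group. For every set $P$ of primes it is consistent with ZFC that the countably infinite abelian group of prime exponent $p$ has a nonmetrizable Fr\'echet--Urysohn group topology if and only if $p\in P$. This answers a question of M.~Hru\v s\'ak and U.~A.~Ramos-Garc\'ia. In each model we determine all countable abelian groups that have such a topology. We also separate Malykhin's problem from its versions for topological vector spaces and for spaces that are Fr\'echet--Urysohn for finite sets.
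\end{abstract}

\section{Introduction}

A group operation often turns a weak convergence property into a strong one. The model result is the theorem of Birkhoff and Kakutani, by which first countability suffices for the metrizability of a Hausdorff group. Recall that a space is \emph{Fr\'echet} (or Fr\'echet--Urysohn) if every point in the closure of a set is the limit of a sequence from that set. In 1978 V.~I.~Malykhin asked whether the Fr\'echet property already suffices when the group is separable or, equivalently, countable.

Counterexamples exist under a variety of hypotheses, among them $\mathfrak p>\omega_1$, $\mathfrak p=\mathfrak b$ and the existence of an uncountable $\gamma$-set (see \cite{GN,Ny92,HRpre}). Building on \cite{BH}, Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} found a model with no counterexamples. Shibakov \cite{Sh} adapted their method to Nyikos's problem on sequential order. This line of work led to the Invariant Ideal Axiom of Hru\v s\'ak and Shibakov \cite{IIA}, under which every countable sequential group is metrizable or $k_\omega$.

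These results do not distinguish one group from another. In the models of \cite{HR,Sh,IIA} no countable group has a nonmetrizable Fr\'echet group topology. If $\mathfrak p>\omega_1$, then every countable group with a nondiscrete Hausdorff group topology has one, and an uncountable $\gamma$-set yields one on every countably infinite abelian group \cite{HRpre}. The following question was posed in \cite{HR}, and it heads the list of open problems in \cite{Sh}.

\begin{question}[\cite{HR}]\label{q}
Can there be two countable topologizable groups, exactly one of which has a nonmetrizable Fr\'echet group topology?
\end{question}

We show that there can, and that the primes are completely independent of each other in this respect. Given a set $P$ of primes, we build a model in which the direct sum $\Z_p^{(\omega)}$ has a nonmetrizable Fr\'echet group topology exactly when $p\in P$. This follows from a structure theorem for all separable Fr\'echet groups of the model, abelian or not (Theorem~\ref{main}). For $P=\{2\}$ it says that the countable Boolean group is a counterexample to Malykhin's problem, while every separable Fr\'echet group is metrizable `up to squaring': some countable family of neighborhoods of the identity has the property that each neighborhood contains the squares of all elements of one of them. For $P=\emptyset$ it is the theorem of \cite{HR}.

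The difficulty is that the forcing used in \cite{HR} to destroy a Fr\'echet group depends only on the underlying space. It will inevitably damage the groups we wish to keep. These must be repaired by adding convergent sequences, and the repairs may revive the groups destroyed earlier. We control this with a class of closed subsets of the compact groups $A^{\omega_1}$, for $A$ finite, which we call \emph{ruled}. Their linear structure survives the whole iteration (Section~\ref{spres}). A group can be revived only if its topology is described by ruled sets, and such a group inherits the torsion of $A$ (Section~\ref{sgroups}).

The destroying forcing, the shape of the iteration and Lemma~\ref{posit} come from \cite{HR}. The rank arguments go back to \cite{BD,BH}. Ruled sets are related in spirit to the HFD sets of Hajnal and Juh\'asz (see \cite{Ju}). The use of a partition argument to tell exponents apart has a precedent in the work of Kunen \cite{Ku} and of Dikranjan and Watson \cite{DW} on Bohr topologies.

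\section{Preliminaries}

Set-theoretic terminology follows \cite{Kbook}. All spaces are regular and $T_1$, and $\Z_p$ is the cyclic group of order $p$. For a space $X$ we write $\nwd^*(X)$ for the filter generated by its dense open sets. The first lemma is a form of an observation of Barman and Dow \cite{BaD}.

\begin{lemma}\label{diag}
Let $X$ be a Fr\'echet space without isolated points, let $O\ni x$ be open, and let $Z_j$, $j\in\omega$, be dense subsets of $O$. Then there are $j_0<j_1<\cdots$ and $y_i\in Z_{j_i}\setminus\{x\}$ such that $y_i\to x$.
\end{lemma}
\begin{proof}
Take $x_j\in O\setminus\{x\}$ converging to $x$, and open sets $O_j\ni x_j$ with $x\notin\cl O_j$. Some sequence in $\bigcup_j(Z_j\cap O_j)$ converges to $x$. It has only finitely many terms in each $O_j$.
\end{proof}

Let $\F$ be a free filter on a countable set $Y$, and let $\F^+$ be the family of sets that meet all members of $\F$. The poset $\LL_\F$ consists of the trees $T\subseteq Y^{<\omega}$ with a stem $s$ such that $\{y:t\cat y\in T\}\in\F$ whenever $s\subseteq t\in T$. It is ordered by inclusion. By a \emph{node of $T$} we always mean one extending the stem. Conditions with the same stem are closed under finite intersections, so $\LL_\F$ is $\sigma$-centered. The generic branch is denoted by $g$.

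A sequence $t\in Y^{<\omega}$ \emph{favors} a statement $\phi$ if no condition with stem $t$ forces $\neg\phi$. We use three standard facts.
\begin{itemize}
\item[(L1)] $t$ favors $\phi\vee\psi$ if and only if it favors $\phi$ or $\psi$. If $T\Vdash\phi$, then every node of $T$ favors $\phi$ and none favors $\neg\phi$.
\item[(L2)] $t$ favors $\phi$ if and only if $\{y:t\cat y\text{ favors }\phi\}\in\F^+$.
\item[(L3)] Suppose that all members of $S\subseteq Y^{<\omega}$ favor $\phi$, and that every condition forcing $\phi$ has a node in $S$. Then the sequences favoring $\phi$ form the least set $S^*\supseteq S$ that contains every $t$ with $\{y:t\cat y\in S^*\}\in\F^+$.
\end{itemize}
The first two follow by intersecting and amalgamating conditions. For the third, note that every $t\notin S^*$ is the stem of a condition with no node in $S^*$, and such a condition forces $\neg\phi$.

The next lemma is essentially from \cite{HR}. We give a proof of the version needed here.

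\begin{lemma}[CH]\label{posit}
Let $H\in\V$ be a countable nondiscrete Fr\'echet group, and let $g$ be $\LL_{\nwd^*(H)}$-generic. In an extension of $\V[g]$ by a Knaster poset, let $W\subseteq H$ contain almost all terms of each sequence from $\V$ that converges to $1$. Then $g(n)\in WW\setminus\{1\}$ for some $n$.
\end{lemma}
\begin{proof}
By CH and Lemma~\ref{diag} there are infinite sets $C_\xi$, $\xi<\omega_1$, converging to $1$, such that each nowhere dense set has finite intersection with all but countably many of them.

Suppose that a condition $r$ of the Knaster poset forces $\dot W$ to be a counterexample. Choose $r_\xi\le r$ and finite sets $e_\xi$ with $r_\xi\Vdash C_\xi\setminus e_\xi\subseteq\dot W$. In $\V[g]$ there is an uncountable $\Xi$ on which the $r_\xi$ are pairwise compatible and $e_\xi=e$ is constant. So for $\xi,\eta\in\Xi$ no $g(n)\ne1$ belongs to $(C_\xi\setminus e)(C_\eta\setminus e)$. Let $T$ force all this, for a fixed $e$.

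In $\V$ find an uncountable $\Xi_0$ and conditions $T_\xi\le T$, $\xi\in\Xi_0$, with a common stem $s$, such that $T_\xi\Vdash\xi\in\dot\Xi$. Let $O_\xi\not\ni1$ be a dense open set with $s\cat y\in T_\xi$ for all $y\in O_\xi$. The set $B=\bigcup_{\xi\in\Xi_0}C_\xi\setminus e$ is somewhere dense. For $a\in B$ fix $\xi(a)\in\Xi_0$ with $a\in C_{\xi(a)}$. Choose $\eta\in\Xi_0$ so that $C_\eta$ is almost contained in $a^{-1}O_{\xi(a)}$ for every $a\in B$, and pick $a\in B\cap O_\eta$. Then $ab\in O_\eta\cap O_{\xi(a)}$ for almost all $b\in C_\eta$. For such a $b\notin e$, an extension of $T_\eta\cap T_{\xi(a)}$ forces $g(|s|)=ab$, a contradiction.
\end{proof}

\section{Frames and ruled sets}

Fix a set $P$ of primes. The letters $A$, $A'$ denote finite direct sums of groups $\Z_p$ with $p\in P$, the zero group included. Every subgroup of $A$ is a direct summand. A \emph{functional} is a homomorphism $\lambda:A\to\Z_p$ with $p\in P$. Homomorphisms act on $A^{\omega_1}$ coordinatewise. For a subgroup $L\le A$ and $\omega\le\delta<\omega_1$ put
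$$L_\delta=\{w\in L^{\omega_1}:w\rst\delta=0\}.$$

A clopen subset of $A^{\omega_1}$ depends on finitely many coordinates. It is \emph{basic} if it has the form $\{z:z\rst F=\pi\}$ with $F$ finite. We often specify a closed set by listing the clopen sets it meets. By compactness, a list arises in this way if and only if it omits $\emptyset$, and contains $U\cup U'$ exactly when it contains $U$ or $U'$. The same list defines the \emph{reinterpretation} of the closed set in a forcing extension.

Let $\Gamma=(\Gamma_p)_{p\in P}$, where $\Gamma_p$ is a subgroup of $\Z_p^{\omega_1}$. For $z\in A^{\omega_1}$ let $L(z)$ be the intersection of the kernels of those functionals $\lambda:A\to\Z_p$ for which $\lambda z\in\Gamma_p$. Put $\Gamma(A)=\{z:L(z)=0\}$. If $A=\bigoplus_i\Z_{p_i}$, then $\Gamma(A)=\bigoplus_i\Gamma_{p_i}$. Linear algebra shows that $\lambda z\in\Gamma_p$ if and only if $\lambda$ vanishes on $L(z)$, that $z\in\Gamma(A)+L(z)^{\omega_1}$, and that
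\begin{equation}\label{funct}
L(\varphi z)=\varphi(L(z))\quad\text{for every homomorphism }\varphi:A\to A'.
\end{equation}

\begin{defn}
A closed set $K\subseteq A^{\omega_1}$ is \emph{$\delta$-ruled} if $z+L(z)_\delta\subseteq K$ for every $z\in K$. It is \emph{ruled} if it is $\delta$-ruled for some countable $\delta\ge\omega$. We call $\Gamma$ a \emph{frame} if
\begin{itemize}
\item[\rm(F1)] each $\Gamma_p$ is dense in $\Z_p^{\omega_1}$, and restriction to $\omega$ is injective on $\Gamma_p$;
\item[\rm(F2)] for every $A$, the closure of each countable subset of $\Gamma(A)$ is ruled.
\end{itemize}
\end{defn}

A $\delta$-ruled set is $\varepsilon$-ruled for every countable $\varepsilon\ge\delta$. Clopen sets and closed subsets of $\Gamma(A)$ are ruled. So are the \emph{flats}, by which we mean the sets $z+L_\delta$ with $L(z)\subseteq L$. Countable intersections, finite products and homomorphic images of ruled sets are ruled.

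\begin{lemma}\label{cohen}
Add Cohen generic homomorphisms $\chi_{p,\alpha}:\Z_p^{(\omega)}\to\Z_p$ for $p\in P$ and $\alpha<\omega_1$. Let $G_p$ be the image of $\Z_p^{(\omega)}$ under $x\mapsto(\chi_{p,\alpha}(x))_{\alpha<\omega_1}$. Then $G_p\cong\Z_p^{(\omega)}$, and $G=(G_p)_{p\in P}$ is a frame.
\end{lemma}
\begin{proof}
A condition specifies finitely many $\chi_{p,\alpha}$ on finite subgroups. Genericity gives the isomorphism and (F1). We identify $G_p$ with $\Z_p^{(\omega)}$.

Let $B\subseteq G(A)$. For some infinite $\delta<\omega_1$ it belongs to the model $\V'$ generated by the $\chi_{p,\alpha}$ with $\alpha<\delta$. Let $z\in\cl B$ be the limit of an ultrafilter $\mathcal U$ on $B$. Choose $L\le A$ so that a functional $\lambda$ vanishes on $L$ exactly when $b\mapsto\lambda b$ is constant on a member of $\mathcal U$. The constant is then $\lambda z$, so $L(z)\subseteq L$.

Let $U\ni z$ be a clopen set depending on coordinates below $\delta$. The set $B'$ of all $b\in B\cap U$ congruent to $z$ modulo $L$ belongs to $\mathcal U$ and to $\V'$. Given finite subgroups $E_p\le G_p$, some $b\in B'$ satisfies $\lambda b\notin E_p$ for all functionals $\lambda:A\to\Z_p$ that do not vanish on $L$. Hence, for a finite $F\subseteq\omega_1\setminus\delta$, every condition can be extended to give some $b\in B'$ any prescribed values on $F$ compatible with its class modulo $L$. By genericity over $\V'$, all such values occur in $B'$. Thus $z+L_\delta\subseteq\cl B$.
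\end{proof}

From now on $\Gamma$ is a frame. When $\delta$ is understood, we write
$$K[L]=\{z:z+L_\delta\subseteq K\}.$$
For closed $K$ this set is closed and invariant under translation by $L_\delta$.

\begin{lemma}\label{pert}
{\rm(a)} For all $z$, $L$ and $\delta$ there is a $w\in L_\delta$ with $L(z+w)=L(z)+L$.

{\rm(b)} If $K$ is $\delta$-ruled and $z\in K[L]$, then either $L(z)\subseteq L$, or $z\in K[L']$ for some $L'\supsetneq L$.
\end{lemma}
\begin{proof}
Let $e_\alpha$ be the characteristic function of $\{\alpha\}$. By (F1) the $e_\alpha$, $\alpha\ge\omega$, are linearly independent modulo $\Gamma_p$. So there is an $\varepsilon\ge\delta$ such that, for each $p$ dividing $|A|$, the $e_\alpha$ with $\alpha\ge\varepsilon$ are independent modulo $\Gamma_p$ and the finitely many elements $\lambda z$. Let $v_0,\dots,v_k$ generate $L$ and put $w=\sum_iv_ie_{\varepsilon+i}$. Then $\lambda(z+w)\in\Gamma_p$ if and only if $\lambda z\in\Gamma_p$ and $\lambda$ vanishes on $L$. This proves (a).

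In (b) we have $z+w\in K$ for this $w$. Hence $z+(L(z)+L)_\delta\subseteq K$.
\end{proof}

A \emph{submodel} will be a countable elementary submodel $M$ of a large $H(\theta)$ that contains $\Gamma$ and the group under discussion, if there is one. Every ruled set in $M$ is $(M\cap\omega_1)$-ruled.

\begin{lemma}\label{unions}
Let $\mathcal K$ be any family of ruled subsets of $A^{\omega_1}$, and let $C=\cl\bigcup\mathcal K$.
\begin{itemize}
\item[\rm(a)] The union of some countable subfamily of $\mathcal K$ is dense in $C$.
\item[\rm(b)] Suppose that all members of $\mathcal K$ are $\delta$-ruled. Then there are countable sets $R_F\subseteq\Gamma(A)$, $F\in[\delta]^{<\omega}$, such that $C\subseteq\cl R_F$, and $C$ meets every clopen set that meets $R_F$ and depends only on $F\cup(\omega_1\setminus\delta)$. In particular, $C=\bigcap_F\cl R_F$.
\item[\rm(c)] $C$ is ruled.
\end{itemize}
\end{lemma}
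\begin{proof}
Suppose that $K$ is $\delta$-ruled, $z\in K$, and $F\subseteq\omega_1$ is finite. By density there is a $c\in\Gamma(A)\cap(z+L(z)^{\omega_1})$ that agrees with $z$ on $F$. Then
\begin{equation}\label{approx}
c\text{ agrees on }F\cup(\omega_1\setminus\delta)\text{ with a point of }K,
\end{equation}
namely with the point equal to $z$ below $\delta$ and to $c$ elsewhere.

(a) Take a submodel $M\ni\mathcal K$ and put $\delta=M\cap\omega_1$. Let a basic set $U$ meet $\bigcup\mathcal K$. Write $U=U_0\cap U_1$, where $U_0\in M$ and $U_1$ depends on coordinates outside $\delta$. Let $R\in M$ consist of all $c\in\Gamma(A)\cap U_0$ that agree, outside a countable set, with a point of $U_0\cap\bigcup\mathcal K$. By (\ref{approx}) there is a $c\in R\cap U$.

Choose a countable $D\subseteq R$ in $M$ whose projection to $A^\omega$ is dense in that of $R$. By compactness some $z\in\cl D$ agrees with $c$ on $\omega$. By (F1), $\lambda z=\lambda c$ whenever $\lambda z\in\Gamma_p$. Thus $c-z\in L(z)^{\omega_1}$. As $\cl D$ is $\delta$-ruled, it contains a point that agrees with $c$ outside $\delta$. So there is a $c'\in D\cap U_1$. By elementarity, $c'$ agrees outside $\delta$ with a point of $K\cap U_0$ for some $K\in\mathcal K\cap M$. This $K$ meets $U$.

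(b) Consider all $c\in\Gamma(A)$ that agree on $F\cup(\omega_1\setminus\delta)$ with a point of $\bigcup\mathcal K$. By (\ref{approx}), applied to finite supersets of $F$, the closure of this set contains $C$. By (a), applied to singletons, the set has a countable dense subset $R_F$.

(c) By (a) we may assume that $\mathcal K$ is countable. Now use (b) and (F2).
\end{proof}

Since $|\Gamma_p|\le\mathfrak c$, part (b) shows that there are at most $\mathfrak c$ ruled sets.

\section{Ruled sets in topological groups}\label{sgroups}

Let $X$ be a countable Fr\'echet space, and let $K=(K_x)_{x\in X}$ be a family of closed subsets of $A^{\omega_1}$. For a clopen $U\subseteq A^{\omega_1}$ and an open $O\subseteq X$ put
$$D_K(U)=\{x:K_x\cap U\ne\emptyset\},\qquad E_K(O)=\cl\bigcup_{x\in O}K_x.$$
Thus $E_K(O)$ meets $U$ if and only if $O$ meets $D_K(U)$.

\begin{defn}
A family $Q=(Q_x)_{x\in X}$ of ruled subsets of $A^{\omega_1}$ is a \emph{chart} of type $A$ if every $D_Q(U)$ is regular closed.
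\end{defn}

\begin{lemma}\label{regul}
For every family $K$ of ruled sets there is a chart $Q$ such that $D_Q(U)=\cl\Int\cl D_K(U)$ for all clopen $U$.
\end{lemma}
\begin{proof}
Let $C=C(K)$ be the family whose graph is the closure of the graph of $K$ in $X\times A^{\omega_1}$. Then $D_C(U)=\cl D_K(U)$. Since $X$ is Fr\'echet, $C_x$ is the closure of the union of the sets $\bigcap_j\cl\bigcup_{i\ge j}K_{y_i}$ over all sequences $y_i\to x$. So $C_x$ is ruled by Lemma~\ref{unions}. Fix a $\delta$ such that all the $C_x$ are $\delta$-ruled.

The operation $\cl\Int$ preserves finite unions of closed sets. Hence the formula in the statement defines closed sets $Q_x$. Let $K'_x$ be the closure of the union of all flats contained in $Q_x$; it is ruled. We show that $D_{K'}(U)$ is dense in $D_Q(U)$ for every $U$. This gives $Q=C(K')$, so that each $Q_x$ is ruled.

Put $D^L(U)=\{x:C_x[L]\cap U\ne\emptyset\}$. This set is closed, because the graph of $x\mapsto C_x[L]$ is an intersection of translates of the graph of $C$. Let an open set $O$ meet $D_Q(U)$. Choose a maximal $L$ with $O\cap\Int D^L(U)\ne\emptyset$; the zero subgroup has this property. Pick a point $x$ of this intersection that lies in no $D^{L'}(U)$ with $L'\supsetneq L$.

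The clopen sets $U'$ with $x\in\cl\Int D^L(U')$ specify a closed set that meets $U$, say at $z$. Then $z\in C_x[L]$, so $L(z)\subseteq L$ by Lemma~\ref{pert}(b). For $w\in L_\delta$ we have $D^L(U')=D^L(U'+w)\subseteq D_C(U'+w)$. Therefore the flat $z+L_\delta$ is contained in $Q_x$, and $x\in O\cap D_{K'}(U)$.
\end{proof}

Given a chart $Q$, call $(O,U)$ a \emph{pair} if $O$ is open, $U$ is clopen and $E_Q(O)\cap U\ne\emptyset$. Pairs are ordered by inclusion in both terms. A pair $(O,U)$ is a \emph{cell with direction $L$} if
\begin{itemize}
\item $L(z)\subseteq L$ for all $z\in E_Q(O)\cap U$, and
\item for every pair $(O',U')\le(O,U)$, some $z\in E_Q(O')\cap U'$ has $L(z)=L$.
\end{itemize}
A pair below a cell is a cell with the same direction. A chart of type $A$ is \emph{free} if all its pairs are cells with direction $A$.

\begin{lemma}\label{cell}
There is a cell below every pair.
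\end{lemma}
\begin{proof}
Shrink $(O,U)$ until the finite set $\{L(z):z\in E_Q(O)\cap U\}$ can no longer be decreased, and let $L$ be a maximal member of it. The set $C=E_Q(O)\cap U$ is $\delta$-ruled for some $\delta$. The points with $L(z)=L$ are dense in $C$, so $C=C[L]$. For any $z\in C$, Lemma~\ref{pert}(a) now gives a $z'\in C$ with $L(z')=L(z)+L$. By maximality, $L(z)\subseteq L$.
\end{proof}

The groups that our forcing will be unable to destroy are the following.

\begin{defn}
A submodel $M$ \emph{charts} a countable Fr\'echet group $H$ if every neighborhood of $1$ contains a nonempty set $D_Q(U)$, where $Q\in M$ is a chart on $H$ and $U$ is an arbitrary clopen set.
\end{defn}

For the rest of this section $M$ charts $H$, and $\delta=M\cap\omega_1$. A \emph{tail set} is a basic set $\{z:z\rst F=\pi\}$ with $F\cap\delta=\emptyset$; we call $F$ its support. Note that $H\subseteq M$, and that the translates of a chart in $M$ are charts in $M$.

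\begin{lemma}\label{free}
Every neighborhood $W$ of $1$ contains a nonempty set $D_Q(U)$, where $Q\in M$ is a free chart and $U$ is a tail set.
\end{lemma}
\begin{proof}
Take a chart $Q'\in M$ of type $A'$ and a basic $U'$ with $\emptyset\ne D_{Q'}(U')\subseteq W$. The restrictions that $U'$ imposes below $\delta$ form a clopen set in $M$. Intersecting every $Q'_x$ with it, we may assume that $U'=\{z:z\rst F=\pi\}$ is a tail set.

There is a cell below $(H,U')$. Apply Lemma~\ref{unions}(a), inside $M$, to the sets $E_{Q'}(O)\cap U_0$ given by all cells $(O,U_0)$. We obtain a cell $(O,U_0)\in M$ such that $C=E_{Q'}(O)\cap U_0$ contains a point $z_0\in U'$. Let $L$ be its direction.

The image of $C$ in $(A'/L)^{\omega_1}$ is a compact subset of $\Gamma(A'/L)$. By (F1), restriction to $\omega$ is a homeomorphism on this image. So we can intersect $U_0$ with a neighborhood of $z_0$ depending on coordinates in $\omega$, and arrange that
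$$z\rst F\equiv\pi\pmod L\quad\text{for all }z\in C.$$
The smaller cell still belongs to $M$.

Let $\varphi:A'\to L$ be a projection. Put $K_x=\varphi(Q'_x\cap U_0)$ for $x\in O$, and $K_x=\emptyset$ otherwise. Let $Q\in M$ be the chart of type $L$ given by Lemma~\ref{regul}. For every clopen $U$,
$$D_Q(U)=\cl\bigl(O\cap D_{Q'}(U_0\cap\varphi^{-1}U)\bigr).$$
Hence $E_Q(O')=\varphi(E_{Q'}(O'\cap O)\cap U_0)$ for every open $O'$, and $Q$ is free by (\ref{funct}). Finally, let $U=\{z:z\rst F=\varphi\pi\}$. Then $C\cap\varphi^{-1}U=C\cap U'$, so $\emptyset\ne D_Q(U)\subseteq D_{Q'}(U')$.
\end{proof}

The next lemma is needed only for nonabelian groups.

\begin{lemma}\label{conj}
For every neighborhood $W$ of $1$ there are neighborhoods $O\in M$ and $W_1$ of $1$ such that $dW_1d^{-1}\subseteq W$ for all $d\in O$.
\end{lemma}
\begin{proof}
Choose a symmetric neighborhood $W_0$ with $W_0^5\subseteq W$, and apply Lemma~\ref{free} to it. We get a free chart $Q$ of type $A$ and a tail set $U$ with support $F$. Let $O'=\Int D_Q(A^{\omega_1})$, fix $x_0\in O'$, and put $O=(O')^{-1}x_0\in M$. We claim that if $d_1,\dots,d_r\in O$ and $r>|A|^{|F|}$, then $d_id_j^{-1}\in W_0^2$ for some $i\ne j$.

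Let $K_x=\prod_iQ_{xd_i^{-1}}$, and let $Q^*$ be the chart given by Lemma~\ref{regul}. Since $K_x\ne\emptyset$ near $x_0$, this chart has a cell $(O^*,U^*)$, with direction $L\le A^r$ say. Shrinking the cell, we may assume that $U^*=\prod_iU_i$ and that $O^*d_i^{-1}\subseteq D_Q(U_i)$ for all $i$. Then the $i$th projection of $E_{Q^*}(O^*)\cap U^*$ contains $E_Q(O^*d_i^{-1})\cap U_i$. As $Q$ is free, (\ref{funct}) shows that $L$ projects onto each factor of $A^r$.

The set $E_K(H)$ belongs to $M$, so it is $\delta$-ruled. It contains a point $z$ with $L(z)=L$. For each $i$, the proportion of those $w\in L^F$ that move the $i$th component of $z$ into $U$ is $|A|^{-|F|}$. So some $w$ does this for two indices $i\ne j$. Consequently there is an $x$ with $xd_i^{-1},xd_j^{-1}\in D_Q(U)\subseteq W_0$, and the claim follows.

By the claim, $O$ is covered by finitely many sets $W_0^2f$. Let $W_1$ be the intersection of the corresponding sets $f^{-1}W_0f$.
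\end{proof}

Call $n\ge1$ a \emph{$P$-number} if it is a product of distinct primes from $P$, possibly the empty product. The following proposition is where the exponents are told apart. The idea is to take a long product of small elements and to multiply $n$ of the factors by $d$. The factors are chosen so that their effects on the chart cancel, and so the product stays small.

\begin{proposition}\label{rigid}
Suppose that $M$ charts $H$. For every neighborhood $N$ of $1$ there are a $P$-number $n$ and a neighborhood $O\in M$ of $1$ such that $d^n\in N$ for all $d\in O$.
\end{proposition}
\begin{proof}
Choose a symmetric neighborhood $W$ with $W^2\subseteq N$. Lemma~\ref{free} and a translation give a chart $Q\in M$ of type $A$ and a tail set $U$ with support $F$ such that
$$1\in\Int D_Q(U),\qquad D_Q(U)\subseteq W.$$
Let $n$ be the exponent of $A$, and put $m=n|A|^{|F|}$. Choose a neighborhood $W_2$ with $W_2^{n+1}\subseteq W$. By Lemma~\ref{conj} there are neighborhoods $O_1\in M$ and $W_1$ with $dW_1d^{-1}\subseteq W_2$ for all $d\in O_1$. Choose a neighborhood $W'$ with $(W')^m\subseteq W_1\cap D_Q(U)$.

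By Lemma~\ref{free} there are a free chart $Q'\in M$ of type $A'$ and a tail set $U'$ with support $F'$ such that $\emptyset\ne D_{Q'}(U')\subseteq W'$. Let $O'=\Int D_{Q'}((A')^{\omega_1})$ and fix $x_0\in\Int D_{Q'}(U')$. Then
$$O=\{d:x_0d^{-1}\in O'\text{ and }d,d^2,\dots,d^n\in O_1\}$$
is a neighborhood of $1$ that belongs to $M$. Fix $d\in O$ and put
\begin{align*}
B&=\cl\bigcup_{h\in H}Q'_h\times Q'_{hd^{-1}},\\
B^*&=\cl\bigcup_{h_0,\dots,h_{m-1}\in H}\Bigl(\prod_{i<m}Q'_{h_i}\times Q'_{h_id^{-1}}\Bigr)\times Q_{h_0\cdots h_{m-1}}.
\end{align*}
Both sets are ruled and belong to $M$, so both are $\delta$-ruled.

The open set $O''=O'\cap(\Int D_{Q'}(U'))d^{-1}$ contains $x_0d^{-1}$. Since $Q'$ is free, some $z'\in E_{Q'}(O'')$ has $L(z')=A'$. For each $x\in O''$ the set $Q'_{xd}$ meets $U'$. So by compactness there is a $z\in U'$ with $(z,z')\in B$. Put $L=L(z,z')$. By (\ref{funct}), $L$ projects onto the second factor of $A'\times A'$. Hence there is a $w\in L_\delta$ whose second component moves $z'$ into $U'$.

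Apply Lemma~\ref{pert}(a) to the $m$-fold repetition of $(z,z')$ and the subgroup $L^m$, using coordinates above $\delta$ and $F'$. We obtain a point $\zeta=(z_i,z_i')_{i<m}\in B^m$ such that $L(\zeta)\supseteq L^m$ and each $(z_i,z_i')$ agrees with $(z,z')$ on $F'$.

Every $z_i$ lies in $U'$. So every neighborhood of $\zeta$ meets some product $\prod_iQ'_{h_i}\times Q'_{h_id^{-1}}$ with all $h_i\in D_{Q'}(U')\subseteq W'$. For such $h_i$ we have $h_0\cdots h_{m-1}\in D_Q(U)$. By compactness there is a $z_*\in U$ with $(\zeta,z_*)\in B^*$.

By (\ref{funct}), $L(\zeta,z_*)$ projects onto $L(\zeta)$. So for each $i<m$ there is a $w_i\in L(\zeta,z_*)_\delta$ that equals $w$ in the $i$th pair of components and $0$ in the other pairs. Let $u_i\in A^F$ be the restriction to $F$ of its last component. By the choice of $m$ there is a set $J$ of $n$ indices on which $u_i$ is constant. Then $\sum_{i\in J}u_i=0$.

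Now consider the point $(\zeta,z_*)+\sum_{i\in J}w_i$ of $B^*$. Its last component is still in $U$. The first term of its $i$th pair is in $U'$ when $i\notin J$, and the second term is in $U'$ when $i\in J$. These conditions are open, so there are $h_0,\dots,h_{m-1}$ with
$$h_i\in W'\ \ (i\notin J),\qquad h_i\in W'd\ \ (i\in J),\qquad h_0\cdots h_{m-1}\in W.$$
The product has the form $v_0dv_1d\cdots dv_n$ with all $v_j\in W_1$. It equals
$$v_0(dv_1d^{-1})\cdots(d^nv_nd^{-n})\,d^n\in W_2^{n+1}d^n\subseteq Wd^n.$$
Therefore $d^n\in W^2\subseteq N$.
\end{proof}

\section{Preserving frames}\label{spres}

The $\omega$-hitting families of \cite{BH,HR} are replaced here by a stronger notion.

\begin{defn}
A sequence $(I_\xi)_{\xi<\omega_1}$ of subsets of $\omega$ is \emph{$\Gamma$-hitting} if, for every $A$ and every sequence $(K_n)_{n\in\omega}$ of ruled subsets of $A^{\omega_1}$, all but countably many $\xi$ have the following property. Each clopen set that meets infinitely many $K_n$ meets $K_n$ for infinitely many $n\in I_\xi$.
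\end{defn}

Taking $A=0$, we see that each infinite subset of $\omega$ then has infinite intersection with all but countably many $I_\xi$.

Two kinds of filters on a countable set $Y$ will be called \emph{admissible}.
\begin{itemize}
\item[(I)] $Y\subseteq\Gamma(A')\setminus\{0\}$, $0\in\cl Y$, and $\F$ is the trace on $Y$ of the neighborhood filter of $0$.
\item[(II)] $Y$ is a Fr\'echet space without isolated points, and $\F=\nwd^*(Y)$.
\end{itemize}
For a family $K=(K_y)_{y\in Y}$ of closed sets, let $\lim_\F K_y$ be the closed set that meets a clopen $U$ exactly when $D_K(U)\in\F^+$.

\begin{lemma}\label{adm}
Let $\F$ be admissible.
\begin{itemize}
\item[\rm(a)] If all $K_y$ are ruled, then so is $\lim_\F K_y$.
\item[\rm(b)] Let $(I_\xi)$ be $\Gamma$-hitting, and let $K_{y,n}\subseteq A^{\omega_1}$ be ruled for $y\in Y$, $n\in\omega$. For all but countably many $\xi$, the following holds for every clopen $U$. If none of the sets $Y_n=\{y:K_{y,n}\cap U\ne\emptyset\}$ is in $\F^+$ but their union is, then $\bigcup_{n\in I_\xi}Y_n\in\F^+$.
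\end{itemize}
\end{lemma}
\begin{proof}
(a) In case (I) the limit is the section over $0$ of the ruled set $\cl\bigcup_y\{y\}\times K_y$. It is ruled because $L(0,z)=\{0\}\times L(z)$. In case (II) the limit is $E_Q(Y)$ for the chart $Q$ of Lemma~\ref{regul}.

(b) In case (I) put $K'_n=\cl\bigcup_y\{y\}\times K_{y,n}$. Each clopen neighborhood $W$ of $0$ meets infinitely many $Y_n$, that is, $W\times U$ meets infinitely many $K'_n$. So it suffices to apply the definition to $(K'_n)$.

In case (II), for $x\in Y$ consider all sequences $\sigma=(y_i,n_i)_{i\in\omega}$ with $y_i\to x$ and $n_0<n_1<\cdots$. Each gives a ruled set $K_\sigma=\bigcap_j\cl\bigcup_{i\ge j}K_{y_i,n_i}$. By Lemma~\ref{unions}(a) there is a countable family $\Sigma_x$ of such sequences whose sets $K_\sigma$ have union dense in the union of all of them. Each $\sigma\in\bigcup_x\Sigma_x$ defines a sequence of ruled sets, with $K_{y_i,n_i}$ in place $n_i$ and $\emptyset$ elsewhere. Discard the countably many $\xi$ that are exceptional for one of these.

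Let $U$ be as in the statement, and let $x\in O=\Int\cl\bigcup_nY_n$. The sets $O\cap\bigcup_{n\ge j}Y_n$ are dense in $O$. So Lemma~\ref{diag} gives a $\sigma$ with $K_\sigma\cap U\ne\emptyset$, and we may take $\sigma\in\Sigma_x$. Then $y_i\in Y_{n_i}$ for infinitely many $i$, and hence for infinitely many $i$ with $n_i\in I_\xi$. Thus $\bigcup_{n\in I_\xi}Y_n$ is dense in $O$.
\end{proof}

Let $\PP$ be a ccc poset, and let $\dot K$ be a name for a closed subset of $A^{\omega_1}$. The \emph{shadow} of $\dot K$ is the closed set of the ground model that meets $U$ exactly when some condition forces $\dot K\cap U\ne\emptyset$. We say that $\PP$ \emph{carries $\Gamma$ to $\Gamma'$} if the following hold. (In the extension, `ruled' refers to $\Gamma'$.)
\begin{itemize}
\item[(G1)] $\Gamma'$ is a frame in the extension, and $\Gamma'_p$ contains the reinterpretation of every subset of $\Gamma_p$ that is closed in $\Z_p^{\omega_1}$.
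\item[(G2)] The shadow of every name for a ruled set is ruled.
\item[(G3)] Every $\Gamma$-hitting sequence is $\Gamma'$-hitting in the extension.
\end{itemize}
These properties pass to two-step iterations. Given (G1), it suffices to check (G2) for closures of countable subsets of $\Gamma'(A)$. Indeed, by ccc there is a $\delta$ such that $\dot K$ is forced to be $\delta$-ruled. Take names $\dot R_F$ as in Lemma~\ref{unions}(b). Then the shadow of $\dot K$ is the intersection of the shadows of the sets $\cl\dot R_F$.

For an $\LL_\F$-name $\dot K$ and $t\in Y^{<\omega}$, let $\dot K\at t$ be the closed set that meets $U$ exactly when $t$ favors $\dot K\cap U\ne\emptyset$. For a name $\dot z$ of a point we write $\dot z\at t$ for $\{\dot z\}\at t$. This operation commutes with homomorphic images, and (L2) says that
\begin{equation}\label{mart}
\dot K\at t=\lim\nolimits_\F\dot K\at{t\cat y}.
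\end{equation}
If $T\Vdash\dot K=\dot K'$, then $\dot K\at t=\dot K'\at t$ at all nodes of $T$.

\begin{lemma}\label{succ}
If $\F$ is admissible, then $\LL_\F$ carries $\Gamma$ to a frame $\Gamma'$. Moreover, $\dot K\at t$ is ruled whenever $\dot K$ names a ruled set.
\end{lemma}
\begin{proof}
Let $\Gamma'_p$ consist of the values of those names $\dot z$ for which the generic filter contains a condition $T$ with $\dot z\at t\subseteq\Gamma_p$ at all nodes $t$ of $T$. This is a subgroup, because $(\dot z+\dot z')\at t\subseteq\dot z\at t+\dot z'\at t$. It contains the reinterpretation of each closed subset of $\Gamma_p$, and in particular it is dense. Suppose that such a $T$, with stem $s$, forces $\dot z\rst\omega=0$ and $\dot z(\alpha)\ne0$. Then all points of the nonempty set $\dot z\at s\subseteq\Gamma_p$ have these two properties, which is impossible. So (F1) holds.

\smallskip\noindent\emph{Step 1. If $\dot B$ names a countable subset of $\Gamma'(A)$, then every $(\cl\dot B)\at t$ is ruled.}

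Write $\dot B=\bigcup_n\dot B_n$, where each $\dot B_n$ has at most one point. By the definition of $\Gamma'$, for each $n$ the conditions whose stem $t$ satisfies $\dot B_n\at t\subseteq\Gamma(A)$ are dense. Let $K^0_t$ be the closure of the union of those $\dot B_n\at t$ that are contained in $\Gamma(A)$. Put
$$K_t^{\rho+1}=K_t^\rho\cup\lim\nolimits_\F K^\rho_{t\cat y},$$
and take closures of unions at limit ordinals $\rho$. All these sets are ruled by Lemmas~\ref{unions} and~\ref{adm}(a), and they eventually stabilize. For each clopen $U$ apply (L3) to $S=\{t:K_t^0\cap U\ne\emptyset\}$. It shows that the final value is $(\cl\dot B)\at t$.

\smallskip\noindent\emph{Step 2. If all the sets $K_t=\dot K\at t$ are ruled, then $\dot K$ is forced to be ruled.}

Fix a $\delta$ such that every $K_t$ is $\delta$-ruled. Let $K$ be the value of $\dot K$. By (L1), a clopen set meets $K$ if and only if it meets infinitely many $K_{g\rst n}$. Given $z\in K$, choose a maximal $L$ such that every clopen neighborhood of $z$ meets $K_{g\rst n}[L]$ for infinitely many $n$. Then $z+w\in K$ for every finitely supported $w\in L_\delta$, so $z+L_\delta\subseteq K$. It remains to show that $\lambda z\in\Gamma'_p$ whenever $\lambda$ vanishes on $L$.

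By maximality, some clopen $U\ni z$ misses $K_{g\rst n}[L']$ for all $L'\supsetneq L$ and all $n\ge n_0$. Take a name $\dot z$ for $z$, and a condition $T$ in the generic filter that forces these properties of $\dot z$, $L$, $U$ and has a stem of length at least $n_0$. For each node $t$ of $T$, the set $U$ misses all $K_t[L']$ with $L'\supsetneq L$. By Lemma~\ref{pert}(b), $\lambda(K_t[L]\cap U)\subseteq\Gamma_p$. So it is enough to prove that $\dot z\at t\subseteq K_t[L]\cap U$.

The inclusion in $U$ is clear. For every $u\in Y^{<\omega}$ the set $\lim_\F K_{u\cat y}[L]$ is $L_\delta$-invariant and, by (\ref{mart}), contained in $K_u$. Hence it is contained in $K_u[L]$. So if a clopen set $U'$ misses $K_t[L]$, we can recursively build a condition below $T$, with stem $t$, at all of whose nodes $u$ the set $U'$ misses $K_u[L]$. That condition forces $\dot z\notin U'$, as required.

\smallskip
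Steps 1 and 2 give (F2), and so (G1). If $\dot K$ names a ruled set, then $\dot K\at t=\bigcap_F(\cl\dot R_F)\at t$, with $\dot R_F$ as above. This set is ruled by Step 1. The shadow of $\dot K$ is $\cl\bigcup_t\dot K\at t$, which proves (G2).

\smallskip\noindent\emph{Step 3. {\rm(G3)} holds.}

Let $(I_\xi)$ be $\Gamma$-hitting, and let $\dot K_n$ name ruled sets. Discard the $\xi$ that are exceptional for one of the sequences $(\dot K_n\at t)_n$. Also discard those that are exceptional in Lemma~\ref{adm}(b) for one of the families $(\dot K_n\at{t\cat y})_{y\in Y,\,n\ge m}$, where $t\in Y^{<\omega}$ and $m\in\omega$. Let $\xi$ be one of the remaining ordinals. Suppose that $T$, with stem $s$, forces that $U$ meets infinitely many $\dot K_n$ but none with $n\in I_\xi\setminus m$.

Put $N_t=\{n\ge m:\dot K_n\at t\cap U\ne\emptyset\}$. For nodes $t$ of $T$ this set is disjoint from $I_\xi$. So $N_s$ is finite, and by increasing $m$ we may assume that $N_s=\emptyset$. There is a node $t$ of $T$ with $N_t=\emptyset$ and $\{y:N_{t\cat y}\ne\emptyset\}\in\F^+$. Otherwise some condition below $T$ would have $N_t=\emptyset$ at all its nodes, and would force $U$ to miss every $\dot K_n$ with $n\ge m$.

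By (\ref{mart}), no set $\{y:n\in N_{t\cat y}\}$ is in $\F^+$. So Lemma~\ref{adm}(b) gives a node $t\cat y$ of $T$ with $N_{t\cat y}\cap I_\xi\ne\emptyset$, a contradiction.
\end{proof}

Consider now a finite support iteration over a model $\V_0$ with a frame $\Gamma^0$. Let $\V_\beta$ be the intermediate models. Suppose that the $\beta$th iterand is either trivial or $\LL_\F$ for a filter admissible with respect to $\Gamma^\beta$. Let $\Gamma^{\beta+1}$ be $\Gamma^\beta$ in the first case, and the frame given by Lemma~\ref{succ} in the second. For a limit $\eta$, let $\Gamma^\eta_p$ be the union of the reinterpretations in $\V_\eta$ of all closed sets $\Pi\in\V_\beta$ with $\Pi\subseteq\Gamma^\beta_p$ and $\beta<\eta$.

\begin{lemma}\label{iter}
For $\zeta\le\eta$, the part of the iteration leading from $\V_\zeta$ to $\V_\eta$ carries $\Gamma^\zeta$ to $\Gamma^\eta$.
\end{lemma}
\begin{proof}
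We use induction on $\eta$. Only the limit case needs an argument.

By the inductive hypothesis, each $\Gamma^\eta_p$ is a dense subgroup. Let $\Pi\subseteq\Gamma_p^\beta$ be closed. By compactness, for every $\alpha$ there is a $j\in\omega$ such that the points of $\Pi$ that vanish on $j$ vanish at $\alpha$. This remains true for the reinterpretation, so (F1) holds.

Next, a $\delta$-ruled set $K\in\V_\beta$, $\beta<\eta$, remains $\delta$-ruled in $\V_\eta$. For a point $z$ of its reinterpretation, choose a maximal $L$ such that $z$ lies in the reinterpretation of $K[L]$. Then the reinterpretation of $K$ contains $z+L_\delta$. Some clopen $U\ni z$ misses all $K[L']$ with $L'\supsetneq L$. If $\lambda$ vanishes on $L$, then in $\V_\beta$ the set $\lambda(K[L]\cap U)$ is a closed subset of $\Gamma_p^\beta$, by Lemma~\ref{pert}(b). So $\lambda z\in\Gamma^\eta_p$, and $L(z)\subseteq L$.

We turn to shadows in $\V_\zeta$, $\zeta<\eta$. Let $\dot B$ name a subset of $\Gamma^\eta(A)$ with at most one point. There is a maximal antichain of conditions $r$ of the following kind: $r$ belongs to some stage $\beta$ with $\zeta\le\beta<\eta$, and forces $\dot B$ into the reinterpretation of a closed subset of $\Gamma^\beta(A)$ named at that stage. Let $\dot B_r$ name $\dot B$ if $r$ is in the generic filter, and $\emptyset$ otherwise. The shadow of $\dot B_r$ in $\V_\beta$ is a closed subset of $\Gamma^\beta(A)$, so it is ruled. By the inductive hypothesis, its shadow in $\V_\zeta$ is ruled too. Lemma~\ref{unions}(c) now shows that $\dot B$ has a ruled shadow. By the same lemma, so does the closure of any countable subset of $\Gamma^\eta(A)$. Thus (G2) will follow from (F2).

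Suppose that $\eta$ has countable cofinality. The closure of a countable $B\subseteq\Gamma^\eta(A)$ is the intersection of the reinterpretations of its shadows along a cofinal sequence of stages. Hence it is ruled, and (F2) holds. Assume that (G3) fails for $(I_\xi)\in\V_\zeta$ and $(\dot K_n)$. For uncountably many $\xi$, a condition in the generic filter forces that some specific $U_\xi$ meets infinitely many $\dot K_n$, but none with $n\in I_\xi\setminus m_\xi$. Uncountably many of these conditions belong to one stage $\beta$ with $\zeta\le\beta<\eta$. The shadows of the $\dot K_n$ in $\V_\beta$ then show that $(I_\xi)$ is not $\Gamma^\beta$-hitting, contrary to the inductive hypothesis.

Suppose that $\eta$ has uncountable cofinality. A point of $\Gamma^\eta(A)$ is determined by a closed set from an earlier stage and by its restriction to $\omega$. So every countable subset of $\Gamma^\eta(A)$ belongs to some $\V_\beta$, $\beta<\eta$, and is contained in $\Gamma^\beta(A)$. This gives (F2). By Lemma~\ref{unions}(b), every countable sequence of ruled sets is then the reinterpretation of such a sequence from an earlier stage. This gives (G3).
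\end{proof}

\section{Main theorem}

One more lemma is needed. It shows that a group which is not charted produces a hitting sequence.

\begin{lemma}[CH]\label{kill}
Let $H$ be a countable nondiscrete Fr\'echet group that is not charted by any submodel. Then there are neighborhoods $N_\xi$, $\xi<\omega_1$, of $1$ such that $\LL_{\nwd^*(H)}$ forces the sets $I_\xi=\{n:g(n)\notin N_\xi\}$ to form a $\Gamma'$-hitting sequence.
\end{lemma}
\begin{proof}
There are at most $\omega_1$ charts on $H$. Choose an increasing sequence of submodels $M_\xi$ whose union contains them all. Let $N_\xi$ be a closed neighborhood of $1$ that contains no nonempty $D_Q(U)$ with $Q\in M_\xi$. By Lemma~\ref{regul}, for each family $K$ of ruled sets, all but countably many $\xi$ have the following property: whenever $D_K(U)$ is somewhere dense, so is $D_K(U)\setminus N_\xi$.

Let $\dot K_n$ name ruled sets. Take a $\xi$ that has this property for each of the countably many families $(\dot K_{|t|}\at{t\cat y})_{y\in H}$, $t\in H^{<\omega}$. Suppose that $T$ forces that $U$ meets infinitely many $\dot K_n$, but none with $n\in I_\xi\setminus m$. We may assume that the stem of $T$ has length at least $m$.

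Some node $t$ of $T$ favors $\dot K_{|t|}\cap U\ne\emptyset$. If not, choose for every node $t$ a condition $T^t$ with stem $t$ that forces $\dot K_{|t|}\cap U=\emptyset$. Keep those nodes $u$ of $T$ that lie in $T^t$ for all nodes $t\subseteq u$ of $T$. They determine a condition below $T$ that forces $U$ to miss almost all $\dot K_n$, which is impossible.

By (L2), the set of $y$ such that $t\cat y$ favors $\dot K_{|t|}\cap U\ne\emptyset$ is somewhere dense. By the choice of $\xi$ it contains a $y\notin N_\xi$ with $t\cat y\in T$. But the restriction of $T$ to the stem $t\cat y$ forces $|t|\in I_\xi$, and hence $\dot K_{|t|}\cap U=\emptyset$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Assume CH and $\diamondsuit(S^2_1)$, and let $P$ be any set of primes. There is a ccc extension in which the following hold.
\begin{itemize}
\item[\rm(a)] For each $p\in P$ the group $\Z_p^{(\omega)}$ has a precompact group topology of weight $\omega_1$, and all finite products of these groups are Fr\'echet.
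\item[\rm(b)] Every separable Fr\'echet group has a countable family $\mathcal O$ of neighborhoods of $1$ such that each neighborhood of $1$ contains $\{x^n:x\in O\}$ for some $O\in\mathcal O$ and some $P$-number $n$.
\end{itemize}
\end{theorem}
\begin{proof}
Here $S^2_1$ is the set of ordinals below $\omega_2$ of cofinality $\omega_1$. First add the frame $\Gamma^0=G$ of Lemma~\ref{cohen}. Then perform a finite support iteration of length $\omega_2$ as in Lemma~\ref{iter}, with the following iterands.

If $\eta\in S_1^2$ and the $\eta$th term of the diamond sequence codes a name, at stage $\eta$, for a nondiscrete Fr\'echet group $H$ on $\omega$, force with $\LL_{\nwd^*(H)}$. At the other stages use filters of type (I), or the trivial forcing. By bookkeeping, arrange that every set $Y\subseteq G(A)\setminus\{0\}$ of the final model with $0\in\cl Y$ is used at some stage. This is possible because the iteration is ccc and each $\V_\eta$, $\eta<\omega_2$, satisfies CH.

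(a) The countable group $G_p$ is dense in $\Z_p^{\omega_1}$, so it is precompact of weight $\omega_1$. Its topology does not change during the iteration. The generic branch added for $Y$ is a sequence in $Y$ that converges to $0$. Hence every $G(A)$ is Fr\'echet in $\V_{\omega_2}$.

(b) It suffices to treat countable groups. Indeed, if $\mathcal O$ works for a dense subgroup, then the closures of its members work for the whole group. So suppose that in $\V_{\omega_2}$ a Fr\'echet group $(H,\tau)$ with underlying set $\omega$ violates (b). It is not discrete.

We use the standard reflection argument, as in \cite{HR}. For all $\eta\in S^2_1$ in some club, the set $\tau_\eta=\tau\cap\V_\eta$ belongs to $\V_\eta$ and
\begin{itemize}
\item in $\V_\eta$, the group $(H,\tau_\eta)$ is Fr\'echet and violates (b);
\item every sequence in $\V_\eta$ that converges to $1$ in $\tau_\eta$ does so in $\tau$.
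\end{itemize}
The club is obtained by closing under the choice of witnesses. Each witness is a real assigned to a real, and every real of $\V_\eta$ appears before stage $\eta$. By $\diamondsuit(S_1^2)$, at one such $\eta$ we forced with $\LL_{\nwd^*(H,\tau_\eta)}$. Let $g$ be the branch added there.

By Proposition~\ref{rigid}, no submodel charts $(H,\tau_\eta)$ in $\V_\eta$. So Lemma~\ref{kill} provides $\tau_\eta$-neighborhoods $N_\xi$ of $1$ for which the sets $I_\xi=\{n:g(n)\notin N_\xi\}$ form a hitting sequence in $\V_{\eta+1}$. By Lemma~\ref{iter} this sequence is still hitting in $\V_{\omega_2}$. Thus every infinite subset of $\omega$ has infinite intersection with some $I_\xi$. Consequently no subsequence of $g$ converges to $1$ in $\tau$.

On the other hand, the rest of the iteration is Knaster, being a finite support iteration of $\sigma$-centered posets. So Lemma~\ref{posit} applies to every $\tau$-neighborhood $W$ of $1$. It shows that $1$ is in the $\tau$-closure of $\{g(n):n\in\omega\}\setminus\{1\}$. This contradicts the Fr\'echet property of $\tau$.
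\end{proof}

\begin{corollary}\label{expo}
In the model of Theorem~\ref{main}, every separable Fr\'echet group whose exponent is finite and has no prime factor in $P$ is metrizable. Hence $\Z_p^{(\omega)}$ has a nonmetrizable Fr\'echet group topology if and only if $p\in P$. In particular, the answer to Question~\ref{q} is positive.
\end{corollary}
\begin{proof}
In such a group the map $x\mapsto x^n$, for a $P$-number $n$, is a homeomorphism, since its inverse is another power map. So the sets in (b) form a countable base at $1$. The second statement follows from this and (a). For the last, take $P=\{2\}$ and the groups $\Z_2^{(\omega)}$ and $\Z_3^{(\omega)}$.
\end{proof}

For abelian groups of infinite exponent no such selection is possible, as the following ZFC result shows.

\begin{proposition}\label{unb}
If there is a countable abelian nonmetrizable Fr\'echet group $H$, then every countable abelian group $B$ of infinite exponent has a nonmetrizable Fr\'echet group topology.
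\end{proposition}
\begin{proof}
Give $\Z^{(\omega)}$ the norm $\|k\|=\sum_n|k_n|/(n+1)$. Let $\pi:\Z^{(\omega)}\to H$ be a homomorphism that takes each value on infinitely many standard generators. Let $E$ be the graph of $\pi$, with the topology of a subgroup of $\Z^{(\omega)}\times H$. Fr\'echet groups are strongly Fr\'echet \cite{Ny81}, and the product of a strongly Fr\'echet space with a first countable one is Fr\'echet \cite{Mi}. So $E$ is Fr\'echet. Since $\pi$ maps every ball onto $H$, the projection $E\to H$ is open. Thus $E$ is not metrizable.

Choose $a_n\in B$ recursively so that $\sum_nk_na_n\ne0$ whenever $k\ne0$ and $|k_n|\le n+1$ for all $n$. This is possible because $(n+1)!\,B$ is infinite, while at step $n$ only finitely many values of $(n+1)!\,a_n$ have to be avoided. The homomorphism $E\to B$ given by $k\mapsto\sum_nk_na_n$ has a discrete kernel. So its image, with the quotient topology, is Hausdorff and locally homeomorphic to $E$. Declare this image to be an open subgroup of $B$.
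\end{proof}

\begin{corollary}\label{abel}
In the model of Theorem~\ref{main} with $P\ne\emptyset$, a countable abelian group has a nonmetrizable Fr\'echet group topology if and only if it has infinite exponent or contains $\Z_p^{(\omega)}$ for some $p\in P$.
\end{corollary}
\begin{proof}
For sufficiency, use Proposition~\ref{unb} or make a copy of $G_p$ open. If neither condition holds, the group is the direct sum of a finite group and the subgroup $\{x:mx=0\}$, for some $m$ with no prime factor in $P$. In any Fr\'echet group topology this subgroup is closed of finite index, so it is open. It is metrizable by Corollary~\ref{expo}.
\end{proof}

\section{Remarks and open questions}

Two standard sources of nonmetrizable Fr\'echet groups are function spaces and filters. If $X$ is an uncountable $\gamma$-set of reals, then $C_p(X)$ is a separable nonmetrizable Fr\'echet topological vector space \cite{GN}. A space is \emph{Fr\'echet--Urysohn for finite sets} (FU$_{\rm fin}$) at $x$ if, whenever every neighborhood of $x$ contains a member of a given family of finite sets, some sequence of members of that family converges to $x$. Gruenhage and Szeptycki \cite{GS} asked whether ZFC yields a countable FU$_{\rm fin}$ space that is not first countable. The model of \cite{HR} removes both sources, together with all other examples. It turns out that they can be removed while other examples remain.

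\begin{corollary}
It is consistent with ZFC that there is a countable precompact nonmetrizable group with all finite powers Fr\'echet, while
\begin{itemize}
\item[\rm(1)] every separable Fr\'echet--Urysohn topological vector space is metrizable, and so every $\gamma$-set of reals is countable;
\item[\rm(2)] every countable FU$_{\rm fin}$ space is first countable.
\end{itemize}
\end{corollary}
\begin{proof}
Take $P=\{2\}$. Multiplication by $2$ is a homeomorphism of a topological vector space, so (1) follows from Theorem~\ref{main}(b).

Let a countable space $X$ be FU$_{\rm fin}$ at $x$. For each neighborhood $U$ of $x$, declare the elements of $\bigoplus_{X\setminus\{x\}}\Z_3$ with support in $U$ to form a basic neighborhood of $0$. (For exponent $2$ this is the construction of \cite{RS}.) Passing to supports shows that the group is Fr\'echet. By Corollary~\ref{expo} it is first countable, and hence so is $X$ at $x$.
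\end{proof}

Corollary~\ref{abel} and the case $P=\emptyset$ leave one natural possibility for abelian groups undecided. Our method relies on the finiteness of $A$ and does not settle it.

\begin{question}
Is it consistent that $\Z$ has a nonmetrizable Fr\'echet group topology, while no $\Z_p^{(\omega)}$ has one?
\end{question}

Every nonmetrizable example we have built is abelian, which suggests a more drastic form of dependence on algebra.

\begin{question}
Is it consistent that some countable Fr\'echet group is nonmetrizable, while all the abelian ones are metrizable?
\end{question}

Finally, \cite{Sh} also asks the analog of Question~\ref{q} for sequential orders strictly between $1$ and $\omega_1$. The topologies of the groups $G_p$ stay fixed throughout our iteration. A countable sequential group that is not Fr\'echet contains a sequential fan, so it would have to acquire new open sets as dominating reals are added. We therefore do not know the answer to the following.

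\begin{question}
Is it consistent that $\Z_2^{(\omega)}$ has a sequential group topology of sequential order strictly between $1$ and $\omega_1$, while $\Z_3^{(\omega)}$ has none?
\end{question}

\end{document}
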